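\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sy}{{\rm S}}
\newcommand{\J}{{\rm J}}
\newcommand{\D}{{\rm D}}
\newcommand{\M}{{\rm M}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\el}{\mathfrak l}
\newcommand{\ab}{\mathfrak a}
\newcommand{\ca}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\Remark}{\medskip\noindent{\it Remark.}\ \ }
\newcommand{\eop}{\hfill$\square$\medskip}

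\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf Commuting step operators for\\
arbitrary reductions of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bases of Gelfand--Tsetlin type for the classical Lie algebras are built from
commuting lowering operators. We show that commuting families of the largest
possible size exist for every reduction $\g\downarrow\h$ of complex reductive
Lie algebras: the Mickelsson algebra of the pair has a commutative subalgebra
of transcendence degree $(\dim\g+\rk\g-\dim\h+\rk\h)/2$. This is a case of a
theorem on quantum Hamiltonian reduction by an arbitrary subalgebra of
nilpotent elements, which also gives commutative subalgebras of maximal
transcendence degree in all finite $W$-algebras. As an application, the
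centralizer $\U(\g)^{\h}$ is shown to contain the full number of commuting
missing label operators whenever the subgroup is semisimple and acts
generically freely on the dual of an abelian subalgebra of nilpotent elements.
\end{abstract}

\section{Introduction}

In this paper we construct commuting families of step (raising and lowering)
operators of the largest possible size for any reduction $\g\downarrow\h$.
Here $\g$ is the Lie algebra of a complex reductive group and $\h$ is the Lie
algebra of a reductive subgroup. The same argument applies to all finite
$W$-algebras. We then use it to produce commuting labelling operators in the
centralizer $\U(\g)^{\h}$ for a class of subalgebras $\h$.

The subspace $V^+$ of $\h$-highest vectors in a $\g$-module $V$ is acted on
by the {\it Mickelsson algebra\/} $\M(\g,\h)$ \cite{mi}, whose localization is
the {\it transvector algebra\/} of Zhelobenko \cite{zh}. For
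$\gl(n)\downarrow\gl(n-1)$ this algebra contains $n-1$ commuting lowering
operators, and monomials in them lead to the basis of Gelfand and
Tsetlin~\cite{gt}. The reductions $\mathfrak{sp}(2n)\downarrow\mathfrak{sp}(2n-2)$
and $\oa(N)\downarrow\oa(N-2)$ have multiplicities. Molev \cite{m1,m2}
separated them with another commuting family of step operators, supplied by a
twisted Yangian. No such source of commuting operators is available for a
general pair, and it is natural to ask whether they exist at all.

For a Lie algebra $\q$ put $b(\q)=(\dim\q+\ind\q)/2$. When $\h=0$ the
question is whether $\U(\g)$ has a commutative subalgebra of transcendence
degree $b(\g)$. Such subalgebras were obtained by Rybnikov \cite{ry1} and by
Feigin, Frenkel and Toledano Laredo \cite{fft} as quantizations of the shift
of argument subalgebras of Mishchenko and Fomenko \cite{mf}. The
corresponding result for an arbitrary $\q$ is due to Sadetov \cite{sa} in the
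Poisson setting and to Yakimova \cite{ya} for $\U(\q)$.

For $\h\ne0$ attention has mostly been paid to the centralizer
$\U(\g)^{\h}$. Finding enough commuting elements there is a part of the {\it
missing label problem\/}; see \cite{ps,bc}. Its Poisson counterpart is the
Mishchenko--Fomenko conjecture for homogeneous spaces \cite{bj}. The known
constructions use a special feature of the embedding: $\h$ is a Levi or a
diagonal subalgebra \cite{ry1,fft,ry2}, or the fixed point subalgebra of an
involution \cite{jz,py}. For finite $W$-algebras \cite{pr}, commutative
subalgebras of maximal size are provided in type $A$ by the Gelfand--Tsetlin
subalgebras \cite{fmo}; see \cite{ap} for the related problem on centralizers
of nilpotent elements.

Our argument uses no special feature of the embedding. Mickelsson algebras
and finite $W$-algebras are both quantum Hamiltonian reductions of $\U(\g)$
by a subalgebra $\el$ of nilpotent elements. We prove that in every such
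reduction the maximal transcendence degree of a commutative subalgebra is
exactly $b(\g)-\dim\el$. A given commutative subalgebra of $\U(\g)$ need not
descend to the reduction, so we alter it, treating one element $x$ of $\el$ at
a time. We first move the subalgebra by $\exp(s\ad x)$ and let $s\to\infty$.
We then pass to the elements commuting with $x$ and divide them by the
constraint as often as possible before imposing it. The two operations
together lower the transcendence degree by at most one. Limits of commutative
subalgebras go back to Vinberg \cite{vi}, and the passage to a function field
in Section~\ref{subsec:lo} is borrowed from \cite{sa,ya}.

The results fall short of a full extension of \cite{m2} in two respects.
First, we do not prove that our operators separate the multiplicities, and we
give no formulas for matrix elements. Second, for a general pair the commuting
operators of weight zero are obtained only in a skew field of fractions.
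Inside $\U(\g)^{\h}$ we obtain them under a hypothesis which forces $\h$ to
lie in a proper parabolic subalgebra. The general problem for $\U(\g)^{\h}$ is
not settled here.

\section{Reduction by one nilpotent element}\label{sec:one}

In this section $\q$ is a finite-dimensional Lie algebra over a field $\Bbbk$
of characteristic zero. Each $\xi\in\q^*$ defines the skew form $\xi([x,y])$
on $\q$. The minimal dimension of its kernel is $\ind\q$, and $\xi$ is {\it
regular\/} if the minimum is attained at $\xi$. For a regular $\xi$ the
maximal isotropic subspaces have dimension $b(\q)$.

Let $\el\subseteq\q$ be a subalgebra and $\chi$ a character of $\el$, that is,
a linear function vanishing on $[\el,\el]$. Write $\J$ for the left ideal of
$\U(\q)$ generated by the elements $z-\chi(z)$, $z\in\el$, and set
\[
\Norm\J=\{u\in\U(\q)\ |\ \J u\subseteq\J\},\qquad
\D=\D(\q,\el,\chi)=\Norm\J/\J .
\]
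The algebra $\D$ is the {\it quantum Hamiltonian reduction\/} of $\U(\q)$. It
is the subspace of the module $Q=\U(\q)/\J$ annihilated by all $z-\chi(z)$,
and it acts on $Q$ from the right.

The canonical filtration of $\U(\q)$ induces a filtration $Q_d$ of $Q$, and we
put $\D_d=\D\cap Q_d$. By the Poincar\'e--Birkhoff--Witt theorem the graded
space associated with $Q$ is $\Sy(\q/\el)$, the algebra of polynomial
functions on the annihilator $\el^{\perp}\subseteq\q^*$. For nonzero $v\in Q$
and $a\in\D$ the symbol of $va$ is the product of the symbols of $v$ and $a$.
Hence
\begin{equation}\label{deg}
va\ne0\qquad\text{and}\qquad \deg va=\deg v+\deg a .
\end{equation}
In particular, $\D$ has no zero divisors. All associative subalgebras below
contain $1$. For a subalgebra $C\subseteq\D$ set $h_C(d)=\dim(C\cap\D_d)$.

\begin{lem}\label{lem:growth}
Let $C$ be a commutative subalgebra of $\D$ and let $\tau\in\ZZ_+$. The
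following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\trdeg C\geq\tau$;
\item[\rm(ii)] there is $c>0$ such that $h_C(d)\geq c\,d^{\tau}$ for all large $d$;
\item[\rm(iii)] $C$ contains $\tau$ elements with algebraically independent symbols.
\end{itemize}
\end{lem}

\Proof The top degree part of a relation between elements is a relation
between their symbols, so (iii) implies (i). Counting monomials in $\tau$
independent elements shows that (i) implies (ii).

Assume (ii). Choose a basis of $\q/\el$ and order the monomials in it by
degree and then lexicographically. The exponents of the leading monomials of
the symbols of nonzero elements of $C$ form a set $\Sigma$ of integer vectors,
and $h_C(d)$ is the number of vectors in $\Sigma$ whose coordinates sum to at
most $d$. If $\Sigma$ generates a lattice of rank $r$ then $h_C(d)=O(d^{\,r})$.
Thus $r\geq\tau$. Polynomials whose leading exponents are linearly independent
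are algebraically independent, which gives (iii). \eop

The next estimate is of a standard kind; cf.\ \cite{my}.

\begin{prop}\label{prop:bound}
If $\el^{\perp}$ contains a regular element of $\q^*$ then every commutative
subalgebra of $\D$ has transcendence degree at most $b(\q)-\dim\el$.
\end{prop}

\Proof By Lemma~\ref{lem:growth} it suffices to bound the number $\tau$ of
commuting elements $a_1,\dots,a_{\tau}\in\D$ with algebraically independent
symbols $f_1,\dots,f_{\tau}$. Represent $a_i$ by an element $u_i\in\U(\q)$ of
the same degree, and let $F_i\in\Sy(\q)$ be the symbol of $u_i$. Then $F_i$
restricts to $f_i$ on $\el^{\perp}$. The commutators $[u_i,u_j]$ and $[z,u_i]$,
$z\in\el$, lie in $\J$. Therefore the Poisson brackets $\{F_i,F_j\}$ and
$\{z,F_i\}$ vanish on $\el^{\perp}$.

Take a regular $\xi\in\el^{\perp}$ at which the differentials of the $f_i$ are
linearly independent. The subspace of $\q$ spanned by $\el$ and the
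differentials $d_{\xi}F_i$ has dimension $\dim\el+\tau$, and it is isotropic
for the form $\xi([x,y])$. So $\dim\el+\tau\leq b(\q)$. \eop

We now come to the key step.

\begin{prop}\label{prop:step}
Let $\el$ be an ideal of codimension one in a subalgebra
$\el'=\el\oplus\Bbbk x$ of $\q$, where $\ad x$ is nilpotent on $\q$. Let $\chi$
be a character of $\el'$. If $\D=\D(\q,\el,\chi)$ has a commutative subalgebra
$C$ with $\trdeg C\geq\tau$, then $\D'=\D(\q,\el',\chi)$ has a commutative
subalgebra of transcendence degree at least $\tau-1$.
\end{prop}

\Proof We may suppose that $\tau\geq1$. For $z\in\el$ we have $[x,z]\in\el$
and $\chi([x,z])=0$. So $\J$ is stable under $\ad x$, and $x-\chi(x)$ defines
an element $y\in\D$ of degree $1$. The derivation $\delta=\ad y$ of $\D$ is
induced by $\ad x$. It preserves each $\D_d$, and
\begin{equation}\label{nilp}
\delta^{\,Nd+1}\,\D_d=0,\qquad N=\dim\q .
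\end{equation}

{\it Step 1. There is a $\delta$-stable commutative subalgebra
$C_{\infty}\subseteq\D$ with $\trdeg C_{\infty}\geq\tau$.}
Let $s$ be a central variable. Then $\exp(s\delta)$ is a $\Bbbk[s]$-linear
automorphism of the algebra $\D[s]$, and $E=\exp(s\delta)\,(C[s])$ is a
commutative subalgebra. Let $C_{\infty}$ consist of $0$ and the leading
coefficients, with respect to $s$, of the nonzero elements of $E$. This set is
closed under addition because $E$ is stable under multiplication by $s$. As
$\D$ has no zero divisors, leading coefficients are multiplicative. Thus
$C_{\infty}$ is a commutative subalgebra.

The identity $(\partial_s-\delta)\exp(s\delta)=\exp(s\delta)\,\partial_s$ shows
that $E$ is stable under $\delta-\partial_s$. If $f\in E$ has leading term
$a s^k$, then $(\delta-\partial_s)f$ has degree at most $k$ and its coefficient
at $s^k$ is $\delta a$. Hence $\delta\,C_{\infty}\subseteq C_{\infty}$.

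Fix $d$ and let $E_{d,k}$ be the space of elements of $E\cap\D_d[s]$ of degree
at most $k$ in $s$. Taking the coefficient at $s^k$ embeds $E_{d,k}/E_{d,k-1}$
into $C_{\infty}\cap\D_d$. By \eqref{nilp}, $E_{d,k}$ contains
$\exp(s\delta)\,(s^j a)$ for all $a\in C\cap\D_d$ and $0\leq j\leq k-Nd$.
Therefore
\[
(k-Nd+1)\,h_C(d)\leq\dim E_{d,k}\leq(k+1)\,h_{C_{\infty}}(d).
\]
Letting $k\to\infty$ we get $h_{C_{\infty}}(d)\geq h_C(d)$, and
Lemma~\ref{lem:growth} applies.

\smallskip
{\it Step 2. There is a commutative subalgebra $C_1\subseteq\D$ which contains
$y$ and has $\trdeg C_1\geq\tau$.}
Set $C_0=C_{\infty}\cap\ker\delta$ and $C_1=C_0[y]$. If $C_0=C_{\infty}$ there
is nothing to prove. Suppose that $C_0\ne C_{\infty}$. By \eqref{nilp} the
Jordan blocks of $\delta$ in $C_{\infty}\cap\D_d$ have size at most $Nd+1$, so
that
\[
h_{C_0}(d)\geq h_{C_{\infty}}(d)/(Nd+1).
\]
Hence $\trdeg C_0\geq\tau-1$, and it remains to check that $y$ is
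transcendental over $C_0$. Choose $a\in C_{\infty}$ such that $e=\delta a\ne0$
and $\delta e=0$. Suppose that $P$ is a nonzero polynomial over $C_0$ of
minimal degree with $P(y)=0$. The element $a$ commutes with $C_0$, and
$[y,a]=e$ commutes with $y$. Thus
\[
0=[P(y),a]=P'(y)\,e .
\]
This gives $P'(y)=0$, contrary to the choice of $P$.

\smallskip
{\it Step 3. Passage to $\D'$.}
Let $\J'$ be the left ideal corresponding to $\el'$, so that $\J'/\J=Qy$. Let
$\D^y$ be the centralizer of $y$ in $\D$. If $u\in\U(\q)$ represents an element
of $\D^y$ then $u\in\Norm\J$ and $[x,u]\in\J$, whence $u\in\Norm\J'$. We obtain
an algebra homomorphism $\pi:\D^y\to\D'$ which does not raise degrees. We claim
that
\begin{equation}\label{ker}
\ker\pi=\D^y\,y .
\end{equation}
Indeed, let $vy\in\D^y$ with $v\in Q$. For $z\in\el$ we have
$(z-\chi(z))\,vy=0$, so $(z-\chi(z))\,v=0$ by \eqref{deg}. Thus $v\in\D$.
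Further, $(\delta v)\,y=\delta(vy)=0$, and so $v\in\D^y$. The opposite
inclusion in \eqref{ker} is obvious.

Now introduce
\[
C_2=\{a\in\D^y\ |\ a\,y^k\in C_1\ \text{ for some }k\geq0\}.
\]
Since $y\in C_1$ and $y$ is central in the domain $\D^y$, this is a commutative
subalgebra containing $C_1$. By \eqref{ker} we have $C_2\cap\ker\pi=C_2\,y$.
Together with \eqref{deg} this shows that the commutative subalgebra
$C'=\pi(C_2)$ of $\D'$ satisfies
\[
h_{C'}(j)\geq h_{C_2}(j)-h_{C_2}(j-1).
\]
Summation over $j=0,\dots,d$ gives $(d+1)\,h_{C'}(d)\geq h_{C_2}(d)$. By
Lemma~\ref{lem:growth}, $\trdeg C'\geq\tau-1$. \eop

\section{Commuting operators for arbitrary reductions}\label{sec:arb}

From now on the base field is $\C$ unless another one is indicated.

\subsection{Main theorem}\label{subsec:mt}

\begin{thm}\label{thm:main}
Let $\q$ be a finite-dimensional Lie algebra, $\el\subseteq\q$ a subalgebra
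such that $\ad x$ is nilpotent on $\q$ for all $x\in\el$, and $\chi$ any
character of $\el$.
\begin{itemize}
\item[\rm(i)] The algebra $\D(\q,\el,\chi)$ has a commutative subalgebra of
transcendence degree at least $b(\q)-\dim\el$. For reductive $\q$ this holds
over any field of characteristic zero.
\item[\rm(ii)] If $\el^{\perp}$ contains a regular element, then the maximal
transcendence degree of a commutative subalgebra of $\D(\q,\el,\chi)$ equals
$b(\q)-\dim\el$. This is always the case when $\q$ is reductive and
$\el\subseteq[\q,\q]$.
\end{itemize}
\end{thm}

\Proof We use the following known results.
\begin{itemize}
\item[(a)] If $\q$ is reductive and $\mu\in\q^*$ is regular, then the quantum
shift of argument subalgebra $\mathcal A_{\mu}\subseteq\U(\q)$ is commutative
of transcendence degree $b(\q)$ \cite{ry1,fft}.
\item[(b)] For any finite-dimensional complex $\q$ the algebra $\U(\q)$ has a
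commutative subalgebra of transcendence degree $b(\q)$ \cite{ya}.
\end{itemize}
The algebra $\mathcal A_{\mu}$ is obtained from the Feigin--Frenkel centre by
evaluation homomorphisms. This construction is defined over $\mathbb Q$ and
depends on the pair $(\q,\mu)$ only. So (a) holds over any algebraically closed
field of characteristic zero, and $\mathcal A_{\mu}$ is preserved by all
semilinear automorphisms of the pair. If $\q$ is reductive over a field $\Bbbk$
of characteristic zero, choose a regular $\mu$ defined over $\Bbbk$. By Galois
descent $\mathcal A_{\mu}$ is defined over $\Bbbk$. This proves (i) for
$\el=0$.

In general, $\el$ is nilpotent by Engel's theorem. It therefore has a chain of
ideals $0=\el_0\subset\el_1\subset\dots\subset\el_m=\el$ with $\dim\el_j=j$.
Applying Proposition~\ref{prop:step} $m$ times we get (i).

The first statement of (ii) follows from (i) and Proposition~\ref{prop:bound}.
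If $\q$ is reductive and $\el\subseteq[\q,\q]$, then $\el$ lies in
$[\mathfrak b,\mathfrak b]$ for a Borel subalgebra $\mathfrak b$. Identify
$\q^*$ with $\q$ by a nondegenerate invariant form. Then
$\el^{\perp}\supseteq\mathfrak b$, and $\mathfrak b$ contains regular
elements. \eop

Let $e$ be a nilpotent element of a semisimple Lie algebra $\g$ and let $\g_e$
be its centralizer. The {\it finite $W$-algebra\/} $\U(\g,e)$ is
$\D(\g,\mathfrak m,\chi)$, where $\mathfrak m$ is a certain subalgebra of
nilpotent elements of dimension $(\dim\g-\dim\g_e)/2$ and $\chi$ is given by
pairing with $e$; see \cite{pr}. Theorem~\ref{thm:main} yields

\begin{cor}\label{cor:w}
For every $\g$ and every nilpotent $e\in\g$, the maximal transcendence degree
of a commutative subalgebra of $\U(\g,e)$ equals $(\dim\g_e+\rk\g)/2$. \eop
\end{cor}

Centralizers are Hamiltonian reductions as well. For any subalgebra
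$\el\subseteq\q$ let $\Delta\el$ be its diagonal copy in $\q\oplus\el$. We have
$\U(\q\oplus\el)=\U(\q)\oplus\U(\q\oplus\el)\,\Delta\el$, which gives an
isomorphism
\[
\U(\q)^{\el}\simeq\D(\q\oplus\el,\Delta\el,0).
\]
The annihilator of $\Delta\el$ consists of the pairs $(\xi,-\xi|_{\el})$. Since
the restriction $\q^*\to\el^*$ is surjective, a generic such pair is regular.
By Proposition~\ref{prop:bound}, every commutative subalgebra
$C\subseteq\U(\q)^{\el}$ satisfies
\begin{equation}\label{centr}
\trdeg C\leq b(\q)+b(\el)-\dim\el;
\end{equation}
cf.\ \cite{my,ya}, where this bound and the question of its attainability are
considered. Theorem~\ref{thm:main} applied to $\q\oplus\el$ gives

\begin{cor}
The bound \eqref{centr} is attained whenever $\ad x$ is nilpotent on $\q$ for
all $x\in\el$. \eop
\end{cor}

\subsection{Mickelsson algebra $\M(\g,\h)$}\label{subsec:ma}

Let $\h\subseteq\g$ be the Lie algebras of a reductive subgroup and a reductive
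group. Fix a triangular decomposition $\h=\n^-\oplus\ca\oplus\n$. The
Mickelsson algebra is
\[
\M(\g,\h)=\D(\g,\n,0).
\]
It contains $\U(\ca)$ and is graded by the weights of $\ca$. It acts in the
subspace $V^+$ of vectors annihilated by $\n$ in any $\g$-module $V$. An
element of weight $\gamma$ maps each weight subspace $V^+_{\mu}$ to
$V^+_{\mu+\gamma}$; we call such elements {\it step operators\/}. Set
\[
\tau(\g,\h)=b(\g)-\dim\n=\tfrac12\,(\dim\g+\rk\g-\dim\h+\rk\h).
\]

\begin{thm}\label{thm:mick}
For every such pair $(\g,\h)$ there exist $\tau(\g,\h)$ pairwise commuting and
algebraically independent step operators. No commutative subalgebra of
$\M(\g,\h)$ has a greater transcendence degree.
\end{thm}

\Proof The subalgebra $\n$ lies in $[\g,\g]$ and consists of nilpotent
elements. Theorem~\ref{thm:main} gives the upper bound and a commutative
subalgebra $C$ with $\trdeg C=\tau(\g,\h)$. Choose a total order, compatible
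with addition, on the group generated by the weights of $\ca$ in $\g$. Let
$\wh C$ be the span of the highest weight components of the elements of $C$.
Highest components are multiplicative by \eqref{deg}, so $\wh C$ is a
commutative subalgebra. The filtration is $\ca$-stable, and hence
$h_{\wh C}\geq h_C$. By Lemma~\ref{lem:growth}, $\trdeg\wh C\geq\tau(\g,\h)$.
Since $\wh C$ is spanned by step operators, it has a transcendence basis
consisting of them. \eop

\Remark For $\gl(n)\downarrow\gl(n-1)$ we have $\tau=2n-1$, which accounts for
the $n$ Casimir elements and the $n-1$ lowering operators. For
$\oa(2n+1)\downarrow\oa(2n-1)$ we have $\tau=3n-1$. This accounts for the $n$
Casimir elements, a basis of $\ca$, and the $n$ coefficients of the polynomial
$Z_{n,-n}(u)$ used in \cite{m2} to separate the multiplicities. \eop

The algebra $\M(\g,\h)$ is a domain of polynomial growth. It therefore
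satisfies the Ore condition and has a skew field of fractions.

\begin{cor}\label{cor:rat}
The skew field of fractions of $\M(\g,\h)$ contains $\tau(\g,\h)$ pairwise
commuting and algebraically independent elements of weight zero.
\end{cor}

\Proof Let $z_1,\dots,z_{\tau}$ be the operators of Theorem~\ref{thm:mick}.
Their weights generate a lattice $\Gamma$ of some rank $r$. Since $\ca$ is the
Lie algebra of a torus, $\Gamma$ spans an $r$-dimensional subspace of $\ca^*$.
Choose $t_1,\dots,t_r\in\ca$ which restrict to linear coordinates on this
subspace. Among the Laurent monomials in the $z_i$ of weight zero there are
$\tau-r$ algebraically independent ones, $w_1,\dots,w_{\tau-r}$. They commute
with the $t_j$.

Suppose that $P(w,t)=0$ for a polynomial $P$. Conjugation by a Laurent monomial
in the $z_i$ of weight $\gamma$ fixes the $w_i$ and takes $t_j$ to
$t_j-\gamma(t_j)$. So $P(w,t+c)=0$ for all $c$ in a Zariski dense subset of
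$\C^r$, and hence identically in $c$. The terms of top degree in $c$ give
relations between the $w_i$ alone. Therefore $P=0$. \eop

\subsection{Construction of labelling operators}\label{subsec:lo}

For a reductive pair the right hand side of \eqref{centr} equals $\tau(\g,\h)$.
Subtracting $\rk\g+\rk\h$ for the Casimir elements, we are left with
\[
\tfrac12\,(\dim\g-\rk\g-\dim\h-\rk\h).
\]
This is the familiar number of missing labels when $\h$ contains no nonzero
ideal of $\g$; see \cite{ps}. We now give a condition under which it is reached
in the centralizer itself.

Let $\g$ be semisimple with the adjoint group $G$. Let $H\subseteq G$ be a
closed subgroup whose Lie algebra $\h$ is semisimple or zero.

\begin{thm}\label{thm:label}
Suppose that $\g$ has an $H$-stable abelian subalgebra $\ab$ consisting of
nilpotent elements, such that a generic point of $\ab^*$ has trivial stabilizer
in $H$. Then the maximal transcendence degree of a commutative subalgebra
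equals $\tau(\g,\h)$ for the algebra $\U(\g)^H$, and it equals $b(\g)-\dim\h$
for the algebra of $G$-invariant differential operators on $G/H$.
\end{thm}

\Proof Let $F=\C(\ab^*)$ be the field of fractions of $\Sy(\ab)=\U(\ab)$. We
regard it as a subfield of the skew field $\Frac\U(\g)$. Set $K=F^H$. By
Rosenlicht's theorem,
\begin{equation}\label{K}
\trdeg_{\C}K=\dim\ab-\dim\h .
\end{equation}
For a finite-dimensional $H$-module $E$ put $E_K=(E\ot F)^H$. Since $H$ acts
generically freely on $\ab^*$, the no-name lemma (see e.g.\ \cite{cgr}) states
that the natural map $E_K\ot_K F\to E\ot F$ is bijective. Thus $\g_K$ is a
semisimple Lie algebra over $K$ with subalgebras $\ab_K$ and $\h_K$, and
$\ab_K$ acts on $\g_K$ by nilpotent operators. We shall construct two
commutative $K$-algebras of $H$-invariant elements of $\Frac\U(\g)$.

\smallskip
{\it The first algebra.}
The $F$-linear map $\chi:\ab\ot F\to F$ given by $z\ot f\mapsto zf$ is
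$H$-equivariant, so it restricts to a character of $\ab_K$. Let $B$ be the
centralizer of $\ab$ in $\U(\g)$. The subalgebra $\Sy(\ab)$ is central in $B$;
denote by $B_F\subset\Frac\U(\g)$ the algebra generated by $B$ and $F$. We
claim that
\begin{equation}\label{ident}
\D(\g\ot F,\ab\ot F,\chi)\simeq B_F .
\end{equation}
Indeed, the module $Q$ for this reduction is $\U(\g)\ot_{\Sy(\ab)}F$. It embeds
into $\Frac\U(\g)$ by $u\ot f\mapsto uf$, and each of its elements has the form
$u\ot f$. For $z\in\ab$ the element $z-\chi(z)$ takes $u\ot f$ to
$[z,u]\ot f$. So the reduction consists of the elements $u\ot f$ with $u\in B$,
and on them the embedding is multiplicative. This proves \eqref{ident}.

The isomorphism \eqref{ident} is $H$-equivariant, and its left hand side is
obtained from $\D(\g_K,\ab_K,\chi)$ by extension of scalars from $K$ to $F$.
Theorem~\ref{thm:main}(i) over the field $K$ now gives a commutative
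$K$-algebra
\[
C'\subseteq (B_F)^H,\qquad \trdeg_K C'\geq b(\g)-\dim\ab .
\]

{\it The second algebra.}
Let $x_1,\dots,x_m$ be a basis of $\h$. For $\xi=\sum x_i\ot f_i\in\h_K$ set
$\wh\xi=\sum f_i\,x_i\in\Frac\U(\g)$. This element is $H$-invariant, so it
commutes with every $x\in\h$; that is,
\begin{equation}\label{inv}
\sum_i\,[x,f_i]\,x_i=-\sum_i f_i\,[x,x_i].
\end{equation}
Let $\eta=\sum x_j\ot g_j$ be another element of $\h_K$. Using the fact that
$\wh\eta$ commutes with the $x_i$, and then \eqref{inv}, we find
\[
[\wh\xi,\wh\eta\,]=-\sum_{i,j}g_j\,[x_j,f_i]\,x_i
=\sum_{i,j}f_i\,g_j\,[x_j,x_i]=-\wh{[\xi,\eta]} .
\]
The elements of $C'$, and in particular those of $K$, commute with $F$ and with
$\h$, and so with all $\wh\xi$. Hence $\xi\mapsto-\wh\xi$ defines an algebra
homomorphism
\begin{equation}\label{prod}
C'\ot_K\U(\h_K)\to(\Frac\U(\g))^H .
\end{equation}

This homomorphism is injective. To see this, take a basis $\xi_1,\dots,\xi_m$
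of $\h_K$. The derivations $\partial_i=\ad\wh\xi_i$ of $F$ are linearly
independent over $F$, because the generic stabilizer is trivial. Suppose that
$\sum_{|\alpha|\leq k}c_{\alpha}\,\wh\xi_1^{\,\alpha_1}\cdots
\wh\xi_m^{\,\alpha_m}=0$ with $c_{\alpha}\in C'$. Taking the commutator with
$f\in F$ repeatedly $k$ times we get
\[
\sum_{|\alpha|=k}c_{\alpha}\,(\partial_1f)^{\alpha_1}\cdots
(\partial_mf)^{\alpha_m}=0 .
\]
The vectors $(\partial_1f,\dots,\partial_mf)$ form a complex subspace which
spans $F^m$ over $F$, and such a subspace is Zariski dense in $F^m$. Therefore
$c_{\alpha}=0$ for $|\alpha|=k$, and injectivity follows by induction on $k$.

By Theorem~\ref{thm:main}(i) with $\el=0$, the algebra $\U(\h_K)$ has a
commutative subalgebra $C''$ with $\trdeg_K C''\geq b(\h)$. Let $C$ be the
image of $C'\ot_K C''$ under \eqref{prod}. By \eqref{K},
\begin{equation}\label{count}
\trdeg_{\C}C'\geq b(\g)-\dim\h,\qquad
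\trdeg_{\C}C\geq b(\g)-\dim\h+b(\h)=\tau(\g,\h).
\end{equation}

{\it Removal of denominators.}
Since $[\h,F]\subseteq F$, every $w\in C$ lies in $F\cdot\U(\g)$. The algebra
$\U(\g)$ is a free left module over the factorial ring $\Sy(\ab)$. So the ideal
$\{\varphi\in\Sy(\ab)\ |\ \varphi\,w\in\U(\g)\}$ is generated by one element,
the least common denominator of the coordinates of $w$. This ideal is
$H$-stable, and so its generator is a semi-invariant. The character group of
$H$ is finite, hence some power $\varphi$ of the generator is invariant. Then
both $\varphi$ and $\varphi\,w$ belong to $C\cap\U(\g)^H$. Thus
$C\cap\U(\g)^H$ has the same field of fractions as $C$. Together with
\eqref{count} and \eqref{centr} this proves the statement about $\U(\g)^H$. The
same argument shows that $C'\cap\U(\g)$ is a subalgebra of $B^H$ with the same
field of fractions as $C'$.

\smallskip
{\it Differential operators on $G/H$.}
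The algebra of invariant differential operators is
$\U(\g)^H/(\U(\g)\h)^H$, a subalgebra of $\D(\g,\h,0)$. The intersection
$\ab\cap\h$ is an abelian ideal of $\h$ and so it is zero. Therefore we can
choose $\zeta\in\h^{\perp}$ whose restriction to $\ab$ has trivial stabilizer
in $H$. No nonzero $x\in\h$ satisfies $\zeta([x,\ab])=0$, which means that
$\ab\cdot\zeta+\h^{\perp}=\g^*$. It follows that the set
$\exp(\ab)\cdot\h^{\perp}$ is dense in $\g^*$.

In particular, $\h^{\perp}$ contains regular elements, and
Proposition~\ref{prop:bound} gives the upper bound $b(\g)-\dim\h$. Moreover,
the symbol of a nonzero element of $B$ is invariant under $\exp(\ab)$, so it
cannot vanish on $\h^{\perp}$. Hence $B\cap\U(\g)\h=0$. The algebra
$C'\cap\U(\g)$ therefore embeds into the algebra of invariant differential
operators, and by \eqref{count} the bound is attained. \eop

\Remark Let $\g$ be simple and let $\ab$ be the nilradical of a proper
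parabolic subalgebra, assumed abelian. The Levi subgroup of $G$ acts faithfully
on $\ab$, because $\ab$ and the opposite nilradical generate $\g$. Let $H$ be a
connected subgroup of the Levi subgroup with $\h\simeq\mathfrak{sl}(2)$. A
generic binary form of degree at least $5$ is fixed only by central elements of
$SL(2)$. So Theorem~\ref{thm:label} applies as soon as $\ab$ has an irreducible
summand of dimension at least $6$. This covers the principal $\mathfrak{sl}(2)$
of each of the subalgebras
\[
\oa(2n-1)\subset\oa(2n+1),\qquad \gl(n)\subset\mathfrak{sp}(2n)\qquad(n\geq4),
\]
as well as of $\oa(10)\subset E_6$ and $E_6\subset E_7$. On the other hand, a
subgroup normalizing a nonzero subalgebra of nilpotent elements lies in a
proper parabolic subgroup. For subalgebras such as the principal
$\mathfrak{sl}(2)$ of $\g$ itself we therefore have only
Theorem~\ref{thm:mick} and Corollary~\ref{cor:rat}. \eop

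\begin{thebibliography}{99}

\bibitem{ap} T. Arakawa and A. Premet, {\it Quantizing Mishchenko--Fomenko
subalgebras for centralizers via affine $W$-algebras}, Trans. Moscow Math. Soc.
{\bf 78} (2017), 217--234.

\bibitem{bj} A. V. Bolsinov and B. Jovanovi\'c, {\it Complete involutive
algebras of functions on cotangent bundles of homogeneous spaces}, Math. Z.
{\bf 246} (2004), 213--236.

\bibitem{bc} L. J. Boya and R. Campoamor-Stursberg, {\it Commutativity of
missing label operators in terms of Berezin brackets}, arXiv:0906.0540.

\bibitem{cgr} V. Chernousov, P. Gille and Z. Reichstein, {\it Resolving
$G$-torsors by abelian base extensions}, J. Algebra {\bf 296} (2006), 561--581.

\bibitem{fft} B. Feigin, E. Frenkel and V. Toledano Laredo, {\it Gaudin models
with irregular singularities}, Adv. Math. {\bf 223} (2010), 873--948.

\bibitem{fmo} V. Futorny, A. Molev and S. Ovsienko, {\it The Gelfand--Kirillov
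conjecture and Gelfand--Tsetlin modules for finite $W$-algebras}, Adv. Math.
{\bf 223} (2010), 773--796.

\bibitem{gt} I. M. Gelfand and M. L. Tsetlin, {\it Finite-dimensional
representations of the group of unimodular matrices}, Dokl. Akad. Nauk SSSR
{\bf 71} (1950), 825--828.

\bibitem{jz} P. D. Jarvis and R. B. Zhang, {\it Resolution of the
$GL(3)\supset O(3)$ state labelling problem via $O(3)$-invariant Bethe
subalgebra of the twisted Yangian}, arXiv:hep-th/0411026.

\bibitem{mi} J. Mickelsson, {\it Step algebras of semi-simple subalgebras of
Lie algebras}, Rep. Math. Phys. {\bf 4} (1973), 307--318.

\bibitem{mf} A. S. Mishchenko and A. T. Fomenko, {\it Euler equations on
finite-dimensional Lie groups}, Math. USSR-Izv. {\bf 12} (1978), 371--389.

\bibitem{m1} A. I. Molev, {\it A basis for representations of symplectic Lie
algebras}, Comm. Math. Phys. {\bf 201} (1999), 591--618.

\bibitem{m2} A. I. Molev, {\it Weight bases of Gelfand--Tsetlin type for
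representations of classical Lie algebras}, J. Phys. A {\bf 33} (2000),
4143--4168.

\bibitem{my} A. Molev and O. Yakimova, {\it Quantisation and nilpotent limits
of Mishchenko--Fomenko subalgebras}, Represent. Theory {\bf 23} (2019),
350--378.

\bibitem{py} D. Panyushev and O. Yakimova, {\it Poisson-commutative subalgebras
of $S(\g)$ associated with involutions}, Int. Math. Res. Not. (2021).

\bibitem{ps} A. Peccia and R. T. Sharp, {\it Number of independent missing
label operators}, J. Math. Phys. {\bf 17} (1976), 1313--1314.

\bibitem{pr} A. Premet, {\it Special transverse slices and their enveloping
algebras}, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem{ry1} L. G. Rybnikov, {\it The argument shift method and the Gaudin
model}, Funct. Anal. Appl. {\bf 40} (2006), 188--199.

\bibitem{ry2} L. G. Rybnikov, {\it A proof of the Gaudin Bethe Ansatz
conjecture}, arXiv:1608.04625.

\bibitem{sa} S. T. Sadetov, {\it A proof of the Mishchenko--Fomenko
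conjecture}, Dokl. Math. {\bf 70} (2004), 635--638.

\bibitem{vi} E. B. Vinberg, {\it On certain commutative subalgebras of a
universal enveloping algebra}, Math. USSR-Izv. {\bf 36} (1991), 1--22.

\bibitem{ya} O. Yakimova, {\it Commutative subalgebras of $\U(\q)$ of maximal
transcendence degree}, Math. Res. Lett. {\bf 28} (2021), 907--924.

\bibitem{zh} D. P. Zhelobenko, {\it An introduction to the theory of
$S$-algebras over reductive Lie algebras}, in: Representations of Lie Groups
and Related Topics, Gordon and Breach, New York, 1990, 155--221.

\end{thebibliography}

\end{document}
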